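\documentclass[a4paper,11pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Spc}{\widehat{\mathscr{S}}}
\newcommand{\Sp}{\mathscr{S}\mathrm{p}}
\newcommand{\Shv}{\mathscr{S}\mathrm{hv}}
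\newcommand{\CoShv}{\mathscr{C}\mathrm{o}\mathscr{S}\mathrm{hv}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\I}[1]{{\textstyle\int_{#1}}\,}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}
\title{The six operations in topology via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Volpe's theorem that sheaves on locally compact Hausdorff spaces, with values in a stable, bicomplete and closed symmetric monoidal $\infty$-category $\cC$, carry the six operations. The central equivalence $\Shv(X;\Sp)\otimes\cC\simeq\Shv(X;\cC)$ is deduced from the Yoneda lemma and one elementary fact: global sections of sheaves of spectra on a compact Hausdorff space preserve colimits. This step uses no $\mathscr{K}$-sheaves, dualizability or Verdier duality, and it also produces sheafification and all the required adjoints. Verdier duality and the base change, projection and K\"unneth formulas then follow from short computations.
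\end{abstract}

\tableofcontents

\section{Introduction}

\begin{flushright}\small
To make a prairie it takes a clover and one bee\\[2pt]
{\footnotesize Emily Dickinson}
\end{flushright}

The classical theory of the six operations on locally compact Hausdorff spaces, as presented by Kashiwara and Schapira \cite{KS}, concerns complexes of sheaves of modules. Volpe \cite{Vol} extended it to sheaves with values in any stable $\infty$-category $\cC$ which is \textit{bicomplete}, meaning that it has small limits and colimits. Unlike presentability, this hypothesis passes to $\cC\op$, so the theory applies to cosheaves as well. The price is that the adjoint functor theorem is unavailable, and even the existence of sheafification needs an argument. The purpose of this paper is to give a simpler proof of Volpe's result, which we state in three parts. The first one is the heart of the matter.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
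For a locally compact Hausdorff space $X$ and a stable bicomplete $\infty$-category $\cC$, there is a canonical equivalence
$$\Shv(X;\Sp)\otimes\cC\simeq\Shv(X;\cC),$$
the tensor product being Lurie's. Every $\cC$-valued presheaf on $X$ has a sheafification.
\end{theorem}

\begin{theorem}[Corollary \ref{adjoints}, Proposition \ref{shriek}]\label{intro2}
A continuous map $f:X\to Y$ of locally compact Hausdorff spaces induces adjunctions $f^*\dashv f_*$ and $f_!\dashv f^!$ on $\cC$-valued sheaves, functorially in $f$. The functors $f^*$ and $f_!$ are obtained from those for spectra by tensoring with $\cC$. If $f$ is proper, then $f_!\simeq f_*$, so $f_*$ is obtained in the same way and preserves colimits. If $f$ is an open immersion, then $f^!\simeq f^*$.
\end{theorem}

\begin{theorem}[Corollary \ref{closed}, Proposition \ref{formulas}]\label{intro3}
The functors $f_!$ satisfy base change, and there are natural equivalences
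$$f^*(F\otimes G)\simeq f^*F\otimes f^*G,\quad f_!(F\otimes f^*G)\simeq f_!F\otimes G,\quad (f\times g)_!(F\boxtimes G)\simeq f_!F\boxtimes g_!G,$$
where $F$ and $G$ may take values in two different stable bicomplete $\infty$-categories. If $\cC$ is closed symmetric monoidal, then so is $\Shv(X;\cC)$, and the formulas hold for its tensor product.
\end{theorem}

In \cite[Section 5]{Vol}, Theorem \ref{intro1} is reached by way of cosheaves. Lurie's comparison of sheaves with $\mathscr{K}$-sheaves \cite[Theorem 7.3.4.9]{HTT} exhibits $\Shv(X;\Sp)$ as a retract of a compactly generated $\infty$-category. The latter is shown to be dualizable, which gives the theorem for cosheaves, and covariant Verdier duality \cite[Theorem 5.5.5.1]{HA} carries it over to sheaves. The adjunction $f^*\dashv f_*$ is then established by factoring $f$ and comparing each factor with Verdier duality. Sheafification comes last, and base change is derived from the nonabelian proper base change theorem \cite[Corollary 7.3.1.18]{HTT}.

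We assume none of these results, and compare the two sides of Theorem \ref{intro1} directly. An object $T$ of the tensor product and a sheaf $F$ each determine a functor of an open set $U$ and an object $M\in\cC$, namely
$$\Hom(\bS_U\boxtimes M,T)\qquad\text{and}\qquad\Hom(M,F(U)).$$
In this way both sides become full subcategories of one functor $\infty$-category. By the Yoneda lemma, every $F$ comes from some $T$. For the converse, we only need the first expression to be representable in $M$. The analogous statement for a compact subset $K$ holds because $\Gamma(K;-)$ preserves colimits, and so can be tensored with $\cC$. Taking the limit over $K\subseteq U$ finishes the proof. The argument also gives a criterion for a functor out of $\Shv(X;\cC)$ to have a right adjoint, which accounts at once for $f^*\dashv f_*$, for $f^!$ and for the internal Hom.

To our knowledge this argument, which occupies Section 3, is new. The accounts later than \cite{Vol} that we know of, such as \cite{KNP,Clo,Sch,BV}, develop the formalism for presentable coefficients. The closest earlier approach is that of Anel and Lejay \cite{AL}, who also work with Lurie's realization of the tensor product inside a functor $\infty$-category. Their preprint asserts, as a consequence of its Corollaries 4.25 and 4.26, that sheafification exists for every space and all bicomplete coefficients. Example \ref{counter} shows that this fails without further hypotheses, so a purely formal argument of that generality cannot work.

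The other ingredients are known, and we include short proofs of them. Lemma \ref{compact} is a form of the properness of compact Hausdorff spaces \cite[7.3.4]{HTT}, and its proof is extracted from the ideas used there and in \cite{Efi,KNP}. Defining $f_!$ through cosheaves is due to Lurie \cite[Lecture 21]{Tam} and is the approach of \cite{Vol}. Viewing Verdier duality as a self-duality given by the diagonal comes from the theory of locally rigid $\infty$-categories; see \cite{KNP} and \cite{Clo}, where the projection formula is obtained as it is here. We also recover \cite[Theorem 1.5]{Vol} on locally contractible maps. We do not revisit the shape theory of \cite{Vol} or its application to Atiyah duality.

\subsection{Linear overview}

Section 2 lists the foundational facts that we assume and proves two lemmas on sheaves of spectra. Section 3 proves Theorem \ref{intro1} and constructs $f^*$, $\otimes$ and $\iHom$. Section 4 constructs $f_!$ and $f^!$ and proves the formulas.

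\section{Tensor products and sheaves of spectra}

This section fixes notation and recalls standard material. All spaces are locally compact Hausdorff, and $\cU(X)$ is the poset of open subsets of $X$. For open sets we write $V\Subset U$ if the closure of $V$ is compact and contained in $U$. These $V$ form a directed covering sieve of $U$. Sheaves are not assumed to be hypercomplete. Limits and colimits are small, coefficient $\infty$-categories are large and need not be locally small, and $\Spc$ is the $\infty$-category of large spaces. We often use that a monotone map of directed posets is cofinal as soon as every element of the target lies below an element of the image.

\subsection{Lurie's tensor product}

Write $\Fun_!$ for cocontinuous functors. Cocomplete $\infty$-categories have a closed symmetric monoidal structure \cite[Corollary 4.8.1.4]{HA}, characterized by
\begin{equation}\label{tensor}
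\Fun_!(\cA\otimes\cC,\cE)\simeq\Fun_!(\cA,\Fun_!(\cC,\cE)).
\end{equation}
The image of a pair $(A,M)$ in $\cA\otimes\cC$ is denoted by $A\boxtimes M$. Universal properties of this kind also apply to a very large target such as $\cE=\Spc{}\op$, since any large family of its objects lies in a large full subcategory closed under small colimits.

By (\ref{tensor}), the operation $-\otimes\cC$ acts on natural transformations as well as on functors. Hence \textit{an adjunction between cocontinuous functors can be tensored with $\cC$}, together with its unit and counit.

If $\cC$ is stable, then so is $\Fun_!(\cC,\cE)$ for every cocomplete $\cE$. Indeed, the constant functor at the initial object is a zero object, and suspension is precomposition with the equivalence $\Sigma_{\cC}$; see \cite[Corollary 1.4.2.27]{HA}. Since $\Sp$ is the free stable cocomplete $\infty$-category on one object, (\ref{tensor}) gives $\Sp\otimes\cC\simeq\cC$. Thus the idempotent algebra $\Sp$ \cite[4.8.2]{HA} serves as the unit when we tensor stable $\infty$-categories.

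\subsection{Sheaves of spectra}

We abbreviate $\Shv(X;\Sp)$ to $\Sp(X)$, and write $\bS_U\in\Sp(X)$ for the object corepresenting sections over $U$. We take the following for granted.

\begin{enumerate}[(a)]
\item A presheaf $F$ of spectra is a sheaf if and only if $F(\emptyset)=0$, the Mayer--Vietoris square of any two open sets is a pullback, and $F$ sends directed unions to limits. (Finite covers are handled by induction, and any cover is the directed union of its finite subfamilies.)

\item The shifts of the $\bS_U$ generate $\Sp(X)$ under colimits. For $\cE$ stable and cocomplete, restriction along $U\mapsto\bS_U$ is an equivalence $\Fun_!(\Sp(X),\cE)\simeq\CoShv(X;\cE)$. This combines the universal properties of presheaves, of localizations \cite[5.1.5.6, 5.5.4.20]{HTT} and of $\Sp$.

\item $\Sp(X)$ is presentably symmetric monoidal, with $\bS_U\otimes\bS_V\simeq\bS_{U\cap V}$. The pullback $f^*$ is symmetric monoidal, with $f^*\bS_V\simeq\bS_{f^{-1}V}$. For an open immersion $j:U\to X$, the functor $j^*$ is restriction, and it has a fully faithful left adjoint $j_\sharp$ with $j_\sharp\bS_V\simeq\bS_V$. Checking on generators gives $j_\sharp(j^*B\otimes A)\simeq B\otimes j_\sharp A$. In particular, the counit $j_\sharp j^*B\to B$ is the map $\bS_U\otimes B\to B$.

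\item The external product $A\boxtimes B=p_1^*A\otimes p_2^*B$ induces an equivalence $\Sp(X)\otimes\Sp(Y)\simeq\Sp(X\times Y)$, under which $f^*\otimes g^*$ corresponds to $(f\times g)^*$. This is the stabilization of the product formula for sheaves of spaces, \cite[Proposition 7.3.1.11]{HTT} and \cite[Example 4.8.1.19]{HA}. It is needed only in Section 4.
\end{enumerate}

\begin{lemma}\label{compact}
If $X$ is compact, then $\Gamma(X;-):\Sp(X)\to\Sp$ preserves colimits.
\end{lemma}

\begin{proof}
The functor is exact, so it suffices to treat direct sums. Let $P$ be the pointwise direct sum of a family of sheaves, and let $LP$ be its sheafification. We must show that $P(X)\to LP(X)$ is invertible. For any presheaf $Q$, set
$$Q'(U)=\varprojlim_{V\Subset U}Q(V).$$
The natural map $Q\to Q'$ is invertible when $Q$ is a sheaf. It is always invertible on global sections, because $X\Subset X$.

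We check with (a) that $P'$ is a sheaf. Clearly $P'(\emptyset)=0$. If $U$ is a directed union of open sets $U_i$, then $\{V\Subset U\}$ is the directed union of the posets $\{V\Subset U_i\}$, so $P'(U)\simeq\varprojlim P'(U_i)$. Finally, fix $U_1,U_2$ and let $V_1\Subset U_1$ and $V_2\Subset U_2$ vary. Every $V\Subset U_1\cap U_2$ has the form $V_1\cap V_2$. Every $V\Subset U_1\cup U_2$ lies in some $V_1\cup V_2$, since these sets form a directed open cover of the compact set $\overline V$. By cofinality, the Mayer--Vietoris square of $P'$ for $(U_1,U_2)$ is the limit of those of $P$ for $(V_1,V_2)$. The latter are pullbacks, being direct sums of pullbacks of spectra.

It follows that $P\to P'$ factors through $LP$. The composite $LP\to P'\to(LP)'\simeq LP$ is a map under $P$, hence the identity. So $P(X)\to LP(X)$ is a retract of the equivalence $P(X)\to P'(X)$.
\end{proof}

For a closed subset $Z\subseteq X$, put $\bS_Z=\cofib(\bS_{X\setminus Z}\to\bS_X)$. Then $f^*\bS_Z\simeq\bS_{f^{-1}Z}$ for every map $f$ to $X$. The next lemma is also needed only in Section 4.

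\begin{lemma}\label{closedimm}
Let $i:Z\to X$ be a closed immersion with open complement $j:U\to X$. Then $i_*$ identifies $\Sp(Z)$ with the kernel of $j^*$, and $i_*i^*A\simeq\bS_Z\otimes A$ naturally in $A$.
\end{lemma}

\begin{proof}
Clearly $j^*i_*=0$. If $j^*A=0$, then $W\mapsto A(W\cup U)$ is a sheaf on $Z$ by (a), and $A(V\cup U)\simeq A(V)$ for $V\in\cU(X)$ by Mayer--Vietoris. This gives an inverse to $i_*:\Sp(Z)\to\ker j^*$. Therefore $i_*i^*$ is the reflection onto $\ker j^*$. The map $A\to\bS_Z\otimes A$ is such a reflection too: its target lies in $\ker j^*$, and its fiber $j_\sharp j^*A$ is left orthogonal to $\ker j^*$.
\end{proof}

\section{Sheaves with stable bicomplete coefficients}

From now on $\cC$ is stable and bicomplete. We first prove Theorem \ref{intro1}, by embedding both sides in one $\infty$-category and showing that each contains the other. We then use the result to construct adjoints.

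\subsection{Two Yoneda embeddings}

Put $\cT=\Sp(X)\otimes\cC$, and write $M_U=\bS_U\boxtimes M\in\cT$. Let
$$\cH\subseteq\Fun(\cU(X)\op\times\cC\op,\Spc)$$
be the full subcategory of functors which are sheaves in the first variable and preserve limits in the second. Apply (\ref{tensor}) with $\cE=\Spc{}\op$, then (b), and pass to opposites. We find that restriction along $(U,M)\mapsto M_U$ identifies the $\infty$-category of limit preserving functors $\cT\op\to\Spc$ with $\cH$. We write $\widetilde H$ for the functor on $\cT\op$ corresponding to $H\in\cH$. The Yoneda embedding of $\cT$ becomes a fully faithful functor
$$h:\cT\to\cH,\qquad h_T(U,M)=\Hom_{\cT}(M_U,T).$$
On the other hand, the Yoneda embedding of $\cC$ gives a fully faithful functor
$$k:\Fun(\cU(X)\op,\cC)\to\Fun(\cU(X)\op\times\cC\op,\Spc),\qquad k_P(U,M)=\Hom_{\cC}(M,P(U)).$$
We have $k_P\in\cH$ exactly when $P$ is a sheaf. So $k$ identifies $\Shv(X;\cC)$ with the objects $H\in\cH$ such that every $H(U,-)$ is representable.

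\begin{lemma}\label{yoneda}
For a $\cC$-valued presheaf $P$, put
$$\Lambda P=\varinjlim_{U\subseteq V}P(V)_U\in\cT,$$
where pairs of open sets $U\subseteq V$ are ordered by enlarging $U$ and shrinking $V$. Then $\Hom(k_P,H)\simeq\Hom(h_{\Lambda P},H)$, naturally in $P$ and in $H\in\cH$. In particular, $k_P\simeq h_{\Lambda P}$ if $P$ is a sheaf.
\end{lemma}

\begin{proof}
Write the space of natural transformations as an end \cite[Proposition 5.1]{GHN}, and apply the Yoneda lemma, first in $\cC$ and then in $\cT$:
\begin{align*}
\Hom(k_P,H)&\simeq\varprojlim_{U\subseteq V}\Hom\big(k_P(V,-),H(U,-)\big)\\
&\simeq\varprojlim_{U\subseteq V}H(U,P(V))\simeq\widetilde H(\Lambda P)\simeq\Hom(h_{\Lambda P},H).
\end{align*}
If $P$ is a sheaf, then $k_P$ and $h_{\Lambda P}$ are objects of $\cH$ corepresenting the same functor.
\end{proof}

\begin{lemma}\label{sections}
For every $T\in\cT$ and $U\in\cU(X)$, the functor $h_T(U,-)$ is representable.
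\end{lemma}

\begin{proof}
Let $N$ be the poset consisting of the open sets $V\Subset U$ and the compact sets $K\subseteq U$. It is directed, and each of the two families is cofinal in it. For $Z\in N$, let $(-)|_Z:\cT\to\Sp(Z)\otimes\cC$ be the pullback tensored with $\cC$. Define a diagram $\Phi:N\op\to\Fun(\cC\op,\Spc)$ by
$$\Phi(Z)(M)=\Hom(M_X|_Z,T|_Z).$$
For an open set $j:V\to X$ in $N$, there are maps
$$\Hom(M_V,T)\longrightarrow\Hom(M_V|_V,T|_V)\longleftarrow\Hom(M_X|_V,T|_V),$$
natural in $V$ and $M$. The first is invertible because $M_V$ lies in the image of the fully faithful left adjoint $j_\sharp\otimes\cC$ of $(-)|_V$. The second is invertible because $M_V|_V\simeq M_X|_V$. Since $h_T$ is a sheaf in the first variable, we obtain
$$h_T(U,-)\simeq\varprojlim_{V\Subset U}\Phi(V)\simeq\varprojlim_{Z\in N}\Phi(Z)\simeq\varprojlim_{K\subseteq U}\Phi(K).$$
Now let $K$ be compact, with projection $a:K\to\ast$. By Lemma \ref{compact}, we may tensor the adjunction $a^*\dashv a_*$ with $\cC$. As $M_X|_K\simeq(a^*\otimes\cC)(M)$, the functor $\Phi(K)$ is represented by $(a_*\otimes\cC)(T|_K)$. Finally, a small limit of representable functors is representable, because $\cC$ is complete.
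\end{proof}

\begin{theorem}\label{main}
There is an equivalence $\eta:\Sp(X)\otimes\cC\to\Shv(X;\cC)$, characterized by
\begin{equation}\label{eta}
\Hom(M_U,T)\simeq\Hom(M,(\eta T)(U)).
\end{equation}
The functor $\eta\Lambda$ is left adjoint to the inclusion of sheaves into presheaves.
\end{theorem}

\begin{proof}
By Lemmas \ref{yoneda} and \ref{sections}, the fully faithful functors $h:\cT\to\cH$ and $k:\Shv(X;\cC)\to\cH$ have the same essential image. Put $\eta=k^{-1}h$. For a presheaf $P$ and a sheaf $F$, Lemma \ref{yoneda} gives
$$\Hom(P,F)\simeq\Hom(k_P,k_F)\simeq\Hom(h_{\Lambda P},k_F)\simeq\Hom(\eta\Lambda P,F).\qedhere$$
\end{proof}

\subsection{Pullbacks and internal Homs}

We henceforth identify $\Sp(X)\otimes\cC$ with $\Shv(X;\cC)$ through $\eta$. The following criterion takes the place of the adjoint functor theorem.

\begin{corollary}\label{criterion}
Let $\Theta:\Shv(X;\cC)\to\cE$ be cocontinuous. Suppose that $M\mapsto\Hom(\Theta(M_U),E)$ is representable for all $U\in\cU(X)$ and $E\in\cE$. Then $\Theta$ has a right adjoint $R$, and $(RE)(U)$ is the representing object, naturally in $U$ and $E$.
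\end{corollary}

\begin{proof}
The limit preserving functor $\Hom(\Theta(-),E)$ defines an object of $\cH$. By hypothesis this object lies in the image of $k$, hence in that of $h$.
\end{proof}

\begin{corollary}\label{adjoints}
For every cocontinuous $\varphi:\Sp(X)\to\Sp(Y)$, the functor $\varphi\otimes\cC$ has a right adjoint. For a continuous map $f$, the right adjoint of $f^*\otimes\cC$ is the pushforward $f_*$ of $\cC$-valued sheaves. For an open immersion $j$, the right adjoint $j^*\otimes\cC$ of $j_\sharp\otimes\cC$ is restriction.
\end{corollary}

\begin{proof}
Fix $G\in\Shv(Y;\cC)$, and consider the objects $B\in\Sp(Y)$ for which $M\mapsto\Hom(B\boxtimes M,G)$ is representable. They include the $\bS_V$ by (\ref{eta}), and are closed under shifts and colimits because $\cC$ is stable and complete. Hence they exhaust $\Sp(Y)$. Taking $B=\varphi(\bS_U)$, we see that Corollary \ref{criterion} applies. The last two assertions follow from its description of the right adjoint, since $f^*\bS_U\simeq\bS_{f^{-1}U}$ and $j_\sharp\bS_U\simeq\bS_U$.
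\end{proof}

We keep the names $f^*$ and $j_\sharp$ for $f^*\otimes\cC$ and $j_\sharp\otimes\cC$.

\begin{corollary}\label{closed}
Suppose that $\cC$ has a symmetric monoidal structure which preserves colimits in each variable. Then so does $\Shv(X;\cC)$, and every $f^*$ is symmetric monoidal. If $\cC$ is closed, then so is $\Shv(X;\cC)$.
\end{corollary}

\begin{proof}
The first claims hold because $\Sp(X)\otimes\cC$ is a tensor product of commutative algebras. Its multiplication satisfies $M'_V\otimes M_U\simeq(M'\otimes M)_{U\cap V}$. By Lemma \ref{yoneda}, any sheaf $F$ is the colimit of the $F(W)_V$ over pairs $V\subseteq W$. If $\cC$ is closed, we get
$$\Hom(F\otimes M_U,G)\simeq\Hom\Big(M,\varprojlim_{V\subseteq W}\iHom_{\cC}\big(F(W),G(U\cap V)\big)\Big).$$
So $F\otimes-$ has a right adjoint $\iHom(F,-)$ by Corollary \ref{criterion}.
\end{proof}

The next example is not used later. It shows that bicompleteness alone does not guarantee sheafification, even on a compact space.

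\begin{example}\label{counter}
Let $J$ be the chain consisting of the small ordinals followed by a reversed copy of them, with greatest element $\top$. It has small suprema and infima. Let $r:J\to J$ be the successor map on the lower half and the identity on the upper half. It has a left adjoint $l$. Order $\mathbb N\times J$ by declaring $(n,s)\le(m,t)$ if $n\le m$ and $s\le r^{m-n}(t)$, and adjoin a greatest element $\ast$. The resulting poset $\cE$ is bicomplete. Its least element is $(0,0)$, and for a nonempty small family we have
$$\inf_i\,(n_i,t_i)=\big(n,\inf_i r^{n_i-n}(t_i)\big),\qquad\sup_i\,(n_i,t_i)=\big(m,\sup_i l^{m-n_i}(t_i)\big),$$
where $n=\min n_i$ and $m=\max n_i$; the supremum is $\ast$ if the $n_i$ are unbounded.

Let $X=\mathbb N\cup\{\infty\}$ be the one point compactification of $\mathbb N$. For $t\in J$, define an $\cE$-valued presheaf by $P_t(\emptyset)=\ast$, by $P_t(U)=(\min U,t)$ if $\infty\in U$, and by $P_t(U)=(\min U,\top)$ otherwise. It is a sheaf when $t$ is in the upper half. A sheafification $F$ of $P_0$ would satisfy $P_0\le F\le P_t$ for all such $t$. Hence $F(\{n\})=(n,\top)$ and $F([n,\infty])=(n,\alpha_n)$, with $\alpha_n$ in the lower half. The sheaf condition for $[n,\infty]=\{n\}\sqcup[n+1,\infty]$ now reads $\alpha_n=\alpha_{n+1}+1$. This is an infinite descending sequence of ordinals, so $F$ does not exist.
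\end{example}

\section{The exceptional operations}

In this section we treat compactly supported sections as an integral. The pairing $(B,A)\mapsto\int B\otimes A$ turns out to be perfect, and $f_!$ is the transpose of $f^*$. Each formula is then checked by integrating both sides against a test object.

\subsection{Compact supports and Verdier duality}

The $\infty$-category $\Sp(X)$ acts on $\Shv(X;\cC)$, and the formulas for $j_\sharp$ in (c) persist after tensoring with $\cC$. If a sheaf $F$ vanishes outside a closed set $Z$ contained in an open set $j:U\to X$, then
\begin{equation}\label{support}
j_\sharp j^*F\simeq\bS_U\otimes F\xrightarrow{\ \simeq\ }F,
\end{equation}
because this map is invertible on $U$ and on $X\setminus Z$.

Choose an open immersion $j:X\to\overline X$ into a compact space, and define
$$\I X=\Gamma(\overline X;j_\sharp(-)):\Sp(X)\to\Sp.$$
This functor is cocontinuous by Lemma \ref{compact}. We use the same symbol for its tensor product with $\cC$, and an integral sign applies to the whole product that follows it. For $F\in\Shv(X;\cC)$ and a closed set $Z$, let $F^Z$ be the sheaf $V\mapsto\fib(F(V)\to F(V\setminus Z))$. The usual compactly supported sections are
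$$\Gamma_c(U;F)=\varinjlim_{K\subseteq U\text{ compact}}F^K(X).$$

\begin{lemma}\label{gammac}
We have $\I X\bS_U\otimes F\simeq\Gamma_c(U;F)$, naturally in $U$ and $F$. In particular, $\int_X$ does not depend on the choice of $\overline X$.
\end{lemma}

\begin{proof}
Neither side changes if we replace $(X,F)$ by $(\overline X,j_\sharp F)$, the left by (c) and the right by Mayer--Vietoris. So assume $X=\overline X$. Then $\int_X$ is right adjoint to the pullback from the point, so it is the global sections functor of $\Shv(X;\cC)$ by Corollary \ref{adjoints}. As it preserves colimits, it suffices to show that the two maps
$$\varinjlim_{K\subseteq U}F^K\longleftarrow\bS_U\otimes\varinjlim_{K\subseteq U}F^K\longrightarrow\bS_U\otimes F$$
are invertible. For the first, apply (\ref{support}) to each $F^K$. For the second, note that $F^K\to F$ is invertible on any open subset of $K$. Hence $\varinjlim F^K\to F$ is invertible on every $V\Subset U$, and therefore on $U$.
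\end{proof}

\begin{lemma}\label{rules}
The following hold naturally in sheaves of spectra $A,B$ and $\cC$-valued sheaves $F$.
\begin{enumerate}[(i)]
\item For $f:X\to Y$ there is a map $\I X f^*B\otimes F\to\I Y B\otimes f_*F$, invertible if $f$ is proper.
\item For an open immersion $j:U\to X$, we have $\I U j^*B\otimes F\simeq\I X B\otimes j_\sharp F$.
\item For a closed immersion $i:Z\to X$, we have $\I Z i^*A\simeq\I X\bS_Z\otimes A$.
\item We have $\I{X\times Y}A\boxtimes B\simeq(\I X A)\otimes(\I Y B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (b) and Lemma \ref{gammac}, we need a natural map $\Gamma_c(f^{-1}V;F)\to\Gamma_c(V;f_*F)$. By cofinality, the target is the colimit of $F^Z(X)$ over all closed sets $Z$ contained in the preimage of some compact subset of $V$. These $Z$ include the compact subsets of $f^{-1}V$, and there are no others if $f$ is proper.

(ii) Use $\overline X$ to compactify $U$, and apply (c).

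(iii) Apply (i) to the proper map $i$, and use Lemma \ref{closedimm}.

(iv) Use $\overline X\times\overline Y$ to compactify $X\times Y$. By (d), pullback along a product of two maps is the tensor product of the two pullbacks. Tensoring adjunctions, we deduce the same for the left adjoints $j_\sharp$ and for the right adjoints $\Gamma$.
\end{proof}

We can now recover Lurie's covariant Verdier duality.

\begin{theorem}\label{verdier}
The functor
$$\bD:\Shv(X;\cC)\to\Fun_!(\Sp(X),\cC)\simeq\CoShv(X;\cC),\qquad F\mapsto\big(B\mapsto\I X B\otimes F\big),$$
is an equivalence. It sends $F$ to the cosheaf $U\mapsto\Gamma_c(U;F)$.
\end{theorem}

\begin{proof}
The second assertion is Lemma \ref{gammac}. For the first, it suffices to show that the pairing $e(B,A)=\I X B\otimes A$ exhibits $\Sp(X)$ as its own dual over $\Sp$. As coevaluation we take $\bS_\Delta\in\Sp(X\times X)\simeq\Sp(X)\otimes\Sp(X)$, where $\Delta$ is the diagonal. Both are invariant under exchanging the factors, so only one triangle identity needs checking.

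Let $u:X\times X\to X\times\overline X$ be the inclusion and $q:X\times\overline X\to X$ the projection. As in the proof of Lemma \ref{rules}(iv), we have $\id\otimes\int_X\simeq q_*u_\sharp$. By Lemma \ref{closedimm}, the composite in the triangle identity therefore sends $A$ to
$$(\id\otimes e)(\bS_\Delta\boxtimes A)\simeq q_*u_\sharp(\bS_\Delta\otimes p_2^*A)\simeq q_*u_\sharp\Delta_*A.$$
The map $\delta=u\Delta$ is the graph of $X\to\overline X$, so its image is closed. By (\ref{support}) we get $u_\sharp\Delta_*A\simeq u_\sharp u^*\delta_*A\simeq\delta_*A$. Since $q\delta=\id$, the composite is naturally equivalent to the identity.
\end{proof}

\subsection{The functor $f_!$ and its formulas}

\begin{definition}
For $f:X\to Y$, let $f_!:\Shv(X;\cC)\to\Shv(Y;\cC)$ be the functor corresponding under $\bD$ to the pushforward of cosheaves, that is, to precomposition with $f^*:\Sp(Y)\to\Sp(X)$. It is characterized by a natural equivalence
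\begin{equation}\label{transpose}
\I Y B\otimes f_!F\simeq\I X f^*B\otimes F,\qquad B\in\Sp(Y).
\end{equation}
\end{definition}

By the last assertion of Theorem \ref{verdier}, this is the same functor as in \cite{Vol}.

\begin{proposition}\label{shriek}
The assignment $f\mapsto f_!$ is a functor on the category of locally compact Hausdorff spaces. The functor $f_!$ is obtained from the one for spectra by tensoring with $\cC$, and it has a right adjoint $f^!$. There is a natural map $f_!\to f_*$, invertible if $f$ is proper. For an open immersion $j$, we have $j_!\simeq j_\sharp$ and $j^!\simeq j^*$.
\end{proposition}

\begin{proof}
Pushforward of cosheaves is functorial, and a functor can be transported along equivalences of its values. Tensoring (\ref{transpose}) for spectra with $\cC$ shows that $f_!\otimes\cC$ satisfies (\ref{transpose}) for $\cC$. This identifies the two functors, and then $f^!$ exists by Corollary \ref{adjoints}. The remaining claims follow by comparing (\ref{transpose}) with Lemma \ref{rules}(i) and (ii).
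\end{proof}

Let $\cD$ be a second stable bicomplete $\infty$-category. Tensoring the external and internal products of sheaves of spectra with $\cC\otimes\cD$ gives functors
\begin{align*}
\boxtimes&:\Shv(X;\cC)\otimes\Shv(Y;\cD)\xrightarrow{\ \simeq\ }\Sp(X\times Y)\otimes\cC\otimes\cD,\\
\otimes&:\Shv(X;\cC)\otimes\Shv(X;\cD)\longrightarrow\Sp(X)\otimes\cC\otimes\cD.
\end{align*}
As in \cite{Vol}, we do not assume that $\cC\otimes\cD$ is complete. On the targets, $f^*$ and $f_!$ stand for the functors for spectra tensored with $\cC\otimes\cD$.

\begin{proposition}\label{formulas}
For continuous maps $f,g$, and sheaves $F,G$ on the appropriate spaces with values in $\cC,\cD$ respectively, there are natural equivalences
\begin{enumerate}[(i)]
\item (monoidality) $f^*(F\otimes G)\simeq f^*F\otimes f^*G$;
\item (projection formula) $f_!(F\otimes f^*G)\simeq f_!F\otimes G$;
\item (K\"unneth formula) $(f\times g)_!(F\boxtimes G)\simeq f_!F\boxtimes g_!G$;
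\item (base change) $f^*g_!F\simeq g'_!f'^*F$, for every pullback square
$$\begin{tikzcd}
X'\ar[r,"f'"]\ar[d,"g'"'] & X\ar[d,"g"]\\
Y'\ar[r,"f"] & Y.
\end{tikzcd}$$
\end{enumerate}
If $\cC=\cD$ is as in Corollary \ref{closed}, the same formulas hold for the products of $\cC$-valued sheaves.
\end{proposition}

\begin{proof}
All the functors involved are obtained by tensoring from those for spectra, and the last assertion follows by composing with the multiplication $\cC\otimes\cC\to\cC$. So we may assume $\cC=\cD=\Sp$. Then (i) is part of (c). By Theorem \ref{verdier}, in the other cases it suffices to identify the integrals of the two sides against a test object, naturally in all variables.

(ii) Applying (\ref{transpose}) twice gives
$$\I{}B\otimes f_!(F\otimes f^*G)\simeq\I{}f^*(B\otimes G)\otimes F\simeq\I{}B\otimes f_!F\otimes G.$$

(iii) By (d) and (\ref{tensor}), test objects of the form $B\boxtimes B'$ suffice. By (\ref{transpose}) and Lemma \ref{rules}(iv), both sides integrate to
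$$\big(\I{}f^*B\otimes F\big)\otimes\big(\I{}g^*B'\otimes G\big).$$

(iv) The closed subset $X'\subseteq Y'\times X$ is the preimage of the diagonal $\Delta\subseteq Y\times Y$ under $f\times g$. Hence, for $B\in\Sp(Y')$,
\begin{align*}
\I{Y'}B\otimes f^*g_!F
&\simeq\I Y f_!B\otimes g_!F&&\text{by (\ref{transpose})}\\
&\simeq\I{Y\times Y}\bS_\Delta\otimes(f\times g)_!(B\boxtimes F)&&\text{by Lemma \ref{rules}(iii) and K\"unneth}\\
&\simeq\I{Y'\times X}\bS_{X'}\otimes(B\boxtimes F)&&\text{by (\ref{transpose})}\\
&\simeq\I{X'}g'^*B\otimes f'^*F&&\text{by Lemma \ref{rules}(iii)}\\
&\simeq\I{Y'}B\otimes g'_!f'^*F&&\text{by (\ref{transpose}).}\qedhere
\end{align*}
\end{proof}

This completes the proofs of Theorems \ref{intro2} and \ref{intro3}. Passing to right adjoints gives $g^!f_*\simeq f'_*g'^!$ and, when $\cC$ is closed symmetric monoidal,
\begin{gather*}
f_*\iHom(f^*G,F)\simeq\iHom(G,f_*F),\qquad f_*\iHom(F,f^!G)\simeq\iHom(f_!F,G),\\
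f^!\iHom(G,G')\simeq\iHom(f^*G,f^!G').
\end{gather*}

\begin{remark}
For monoidal $\cC$, one may wish to extend $\Shv(-;\cC)$ to a lax symmetric monoidal functor on correspondences, as in \cite[Remark 1.4]{Vol}. Every map $X\to Y$ is an open immersion followed by a proper map: take the closure of its graph in $\overline X\times Y$. So by \cite[Proposition A.5.10]{Man} it suffices that, for proper maps $p$ and open immersions $j$, the canonical base change and projection maps of $p_*$ and of $j_\sharp$ be invertible, as well as the map $j_\sharp p'_*\to p_*j'_\sharp$ associated to the pullback of $p$ and $j$. All these functors are cocontinuous, so we may check this for spectra and tensor with $\cC$.

For $j_\sharp$, evaluate on the generators $\bS_V$. A proper map $X\to Y$ is the composite of a closed immersion $i:X\to\overline X\times Y$ and the projection $q$ to $Y$. For $i$, the source and target of each canonical map vanish outside the relevant closed subset, and the map is invertible on that subset because $i^*i_*\simeq\id$; now apply Lemma \ref{closedimm}. The adjunction $q^*\dashv q_*$ is the one for $\overline X\to\ast$ tensored with $\Sp(Y)$. It therefore commutes with every cocontinuous functor in the factor $\Sp(Y)$, in particular with $f^*$ and with $B\otimes-$. Finally, if $j$ has image $V$, the last map is $\bS_V\otimes p_*j'_\sharp A\to p_*j'_\sharp A$. It is invertible by the projection formula for $p_*$, since $\bS_{p^{-1}V}\otimes j'_\sharp A\simeq j'_\sharp A$.
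\end{remark}

\subsection{The functor $f^!$ for locally contractible maps}

If $f:X\to Y$ induces a locally contractible geometric morphism in the sense of \cite{Vol}, then by definition the pullback of sheaves of spaces has a left adjoint $f_\sharp$, and the maps $f_\sharp(A\times f^*B)\to f_\sharp A\times B$ are invertible. Tensoring with $\Sp$ gives an adjunction $f_\sharp\dashv f^*$ on sheaves of spectra, with $f_\sharp(A\otimes f^*B)\simeq f_\sharp A\otimes B$. This is all that we use.

\begin{proposition}
For such a map $f$, the functor $f^!$ on $\cC$-valued sheaves is obtained from the one for spectra by tensoring with $\cC$, and it has a right adjoint. Moreover, $f^!F\otimes f^*G\simeq f^!(F\otimes G)$, naturally in $F\in\Shv(Y;\cC)$ and $G\in\Shv(Y;\cD)$.
\end{proposition}

\begin{proof}
Consider spectra first. Under $\bD$, the functor $f_!$ is precomposition with $f^*$, so its right adjoint is precomposition with $f_\sharp$. Thus $f^!$ is cocontinuous, and $\I X A\otimes f^!F\simeq\I Y f_\sharp A\otimes F$. The formula follows from
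$$\I X A\otimes f^*G\otimes f^!F\simeq\I Y f_\sharp(A\otimes f^*G)\otimes F\simeq\I Y f_\sharp A\otimes F\otimes G\simeq\I X A\otimes f^!(F\otimes G).$$
Since $f^!$ is cocontinuous, the adjunction $f_!\dashv f^!$ and the formula can be tensored with the coefficients. The further right adjoint exists by Corollary \ref{adjoints}.
\end{proof}

\end{document}
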